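\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{\textbf{Heights and positive forms of higher degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gdiv}{div}
\newcommand{\aPic}{\widehat{\Pic}}
\newcommand{\aCH}{\widehat{\CH}{}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
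\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\HL}{\overline{\mathscr{L}}}
\newcommand{\HN}{\overline{\mathscr{N}}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\ddc}{dd^{c}}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We show that the lower bound of Bost, Gillet and Soul\'e for heights of cycles does not extend from ample line bundles to positive classes of higher codimension. For $3\leq p\leq n-3$ we construct an arithmetic Chow class of codimension $p$ with positive definite curvature, on an abelian scheme of relative dimension $n$, and subvarieties $Z$ of unbounded degree whose height is at most $-c(\deg Z)^{3/2}$. This gives a linear inequality between N\'eron--Tate heights which holds over the function field of every complex curve and fails over a number field. The lower bound also fails on a rational variety, and on a finite cover of every variety of dimension at least six. The finiteness property, on the other hand, remains true.
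\end{abstract}
\tableofcontents

\subsubsection*{Conventions}
We normalize $d^c$ by $\ddc=i\partial\bar\partial/2\pi$. A real $(p,p)$-form is called \emph{positive definite} (resp. \emph{semi-definite}) if in local coordinates it reads $i^{p^2}\sum h_{IJ}\,dz_I\wedge d\bar z_J$ with $(h_{IJ})$ positive definite (resp. semi-definite). Semi-definite forms are stable under products and pull-backs, and have non-negative integral on effective cycles. Powers of a K\"ahler form are positive definite.

Let $K$ be a number field. An arithmetic variety is a flat projective $\OO_K$-scheme with smooth generic fiber. Script letters denote schemes over $\OO_K$, and the corresponding roman letters their generic fibers. For a cycle $Z$ on $X$ we write $\sZ$ for its closure in $\sX$. Complex points are taken over all the embeddings $K\hookrightarrow\C$. Metrics are smooth and invariant under complex conjugation, unless we say otherwise.

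The group $\aPic(\sX)$ of hermitian line bundles is written additively, and $a(\varphi)$ stands for the trivial bundle with $\|1\|^2=e^{-\varphi}$. A subscript $\Q$, $\R$ or $\C$ on an abelian group indicates a tensor product over $\Z$.

\section{Introduction}
The height of a cycle has two basic properties: a finiteness property, and a lower bound which is linear in the degree. We prove that only the first one survives when the power of an ample line bundle is replaced by a general positive class. The known results are these.

\begin{theorem}[Bost--Gillet--Soul\'e \cite{BGS}, Proposition 3.2.4 and Theorem 3.2.5]\label{thm_BGS}
Let $\HL$ be a hermitian line bundle on an arithmetic variety $\sX$, with $\mathscr{L}$ ample.
\begin{itemize}
\item[1.] The effective cycles on $\sX$ of given dimension, bounded degree and bounded height $h_{\HL}$ form a finite set.
\item[2.] For some constant $\kappa$, all effective cycles satisfy $h_{\HL}(Z)\geq-\kappa\deg_L Z$.
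\end{itemize}
\end{theorem}

\begin{theorem}[Freixas i Montplet \cite{Freixas}, Corollary 1.4]
Both conclusions persist for a pre-log-log metric with singularities along a simple normal crossings divisor $D$ defined over $K$, provided the cycles meet $D$ properly.
\end{theorem}

The second theorem goes back, in the case of points, to a lemma of Faltings \cite{Faltings}. For horizontal cycles it is enough in these statements that $L$ be ample on the generic fiber, by \cite[Proposition 3.2.2]{BGS}. So the two properties depend neither on the model nor on the metric. They follow from the existence of a positive form on $X(\C)$ in the class of $L$.

Both theorems concern the classes $\widehat{c}_1(\HL)^p$. However, every class $\hg$ of codimension $p$ in the arithmetic Chow ring of Gillet and Soul\'e \cite{GS} defines a height $h_{\hg}$ on the cycles of dimension $p-1$ of $X$, and has a curvature form $\omega(\hg)$ of type $(p,p)$. In Arakelov geometry, positivity in higher codimension is usually obtained from products of line bundles or from Chern classes of globally generated bundles, most recently in \cite{Gao}. In complex geometry there are more positive classes than these, already on powers of an elliptic curve with complex multiplication, as Debarre, Ein, Lazarsfeld and Voisin showed \cite{DELV}. We therefore ask whether Theorem \ref{thm_BGS} holds for $h_{\hg}$ whenever $\omega(\hg)$ is positive definite.

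The analogy with function fields suggests that it does. Let $X$ be a complex projective manifold and $B$ a complex projective curve. A cycle on $X_{\C(B)}$ spreads out to a cycle $\sZ$ on $X\times B$, and its height with respect to a closed form $\omega$ on $X$ is $\int_{\sZ}\omega$. This is non-negative when $\omega$ is positive and the cycle is effective. Over number fields the answer is nevertheless negative.

\begin{theorem}[Main Theorem]\label{main_theorem}
Let $3\leq p\leq n-3$. There exist a number field $K$, an elliptic curve $\sE$ over $\OO_K$ with complex multiplication by $\Q(\sqrt{-7})$, a class $\hg\in\aCH^p(\sE^n)_{\Q}$ and geometrically integral subvarieties $Y_N\subset E^n$ of dimension $p-1$, defined over $K$, with the following properties.
\begin{itemize}
\item[1.] The curvature $\omega(\hg)$ is positive definite at every archimedean place.
\item[2.] The degree of $Y_N$ tends to infinity, and there is a constant $c>0$ such that for all large $N$
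\begin{equation}\label{main_ineq}
h_{\hg}(Y_N)\leq-c\,(\deg Y_N)^{3/2}.
\end{equation}
\item[3.] Property 2 also holds for every other class of $\aCH^p(\sE^n)_{\Q}$ with the same image as $\hg$ in $\CH^p(E^n)_{\Q}$.
\end{itemize}
\end{theorem}

By the third item, no change of Green current or of vertical components restores the lower bound. Moreover $\hg$ is a polynomial in line bundles with their canonical metrics, so the phenomenon can be stated in terms of N\'eron--Tate heights alone. For a symmetric ample $\Q$-line bundle $L$ on an abelian variety and a surface $Z$, let $\widehat{h}_L(Z)$ be the canonical height of $Z$, not divided by the degree.

\begin{corollary}\label{cor_NT}
There exist symmetric ample $\Q$-line bundles $L_1,\ldots,L_m$ on $E^6$ and rational numbers $c_1,\ldots,c_m$ such that the inequality
\begin{displaymath}
c_1\widehat{h}_{L_1}(Z)+\cdots+c_m\widehat{h}_{L_m}(Z)\geq 0
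\end{displaymath}
holds for every surface $Z\subset E^6$ over the function field of every complex curve, for every embedding $K\hookrightarrow\C$, and fails for a surface defined over $K$.
\end{corollary}

The failure is not confined to abelian varieties.

\begin{corollary}\label{cor_examples}
i. Let $V$ be a smooth projective variety of dimension $n$ over $\overline{\Q}$, and let $3\leq p\leq n-3$. Some smooth finite cover of $V$ has a model with a class $\hg$ of codimension $p$, polynomial in hermitian line bundles and of positive definite curvature, such that $h_{\hg}(Z)/\deg Z$ is not bounded below on effective horizontal cycles.\\
ii. There exist a smooth projective $\OO_K$-scheme $\sX$ with rational generic fiber, an integer $p$ and a class $\gamma$ in the interior of the nef cone of codimension $p$ of $X_{\overline{K}}$, such that every arithmetic lift of $\gamma$ satisfies (\ref{main_ineq}) along a sequence of subvarieties of unbounded degree.
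\end{corollary}

The finiteness property is not affected. Its proof uses standard tools, and we include it to complete the answer.

\begin{theorem}\label{thm_finiteness}
Let $\hg$ be a polynomial of degree $p$ in hermitian line bundles on an arithmetic variety $\sX$, with positive definite curvature. Then the effective cycles of dimension $p-1$ on $X$ of bounded degree and bounded height $h_{\hg}$ form a finite set.
\end{theorem}

The main theorem rests on one exact computation, Theorem \ref{thm_Klein}. The Klein quartic $C$ maps to $E^3$. We write down a class on $E^3\times E^3$ with semi-definite curvature, and we show that the height of $C\times C$ is minus a Dirichlet integral on $C(\C)$. The computation uses three holomorphic differentials of $C$ whose characters under an automorphism have trivial product. Such triples were used to study Ceresa cycles by Harris \cite{Harris} and Bloch \cite{Bloch} for the Fermat quartic, by Tadokoro \cite{Tadokoro} for the Klein quartic and by Otsubo \cite{Otsubo} for all Fermat curves. Triple intersections of correspondences on the square of a curve, of the kind we evaluate, appear in Zhang's formula for the height of the Gross--Schoen cycle \cite{Zhang}. We borrow these two ideas, but the proof does not depend on the results of those papers.

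Our answer has limits. We do not decide the cases $p=2$ and $p=n-2$. As in the case of line bundles, we impose no condition on the closed fibers, and we do not know whether numerical positivity on all of them restores the lower bound. We do not address the question, raised in \cite{Freixas}, of a Roth theorem for cycles.

The plan is the following. Section \ref{sec_heights} recalls the formalism of heights and proves Theorem \ref{thm_finiteness}. Section \ref{sec_CM} attaches to an elliptic curve with complex multiplication a hermitian form with values in line bundles. Section \ref{sec_Klein} contains the computation on the Klein quartic. The main theorem and Corollary \ref{cor_NT} are proved in Section \ref{sec_proof}, and Corollary \ref{cor_examples} in Section \ref{sec_examples}.

\section{Heights attached to classes of higher codimension}\label{sec_heights}
\subsection{Definitions and formal properties}
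\begin{definition}
A \emph{polynomial class} of codimension $p$ on an arithmetic variety $\sX$ is an element $\hg$ of $\Sym^p(\aPic(\sX)_{\R})$. Its curvature $\omega(\hg)$ is obtained by replacing each line bundle by its first Chern form. In intermediate computations we also allow complex coefficients.
\end{definition}

For a cycle $\sZ$ of absolute dimension $p$ we denote by $(\hg\mid\sZ)$ the intersection number of \cite[\S 2.3 and \S 3]{BGS}, extended by linearity. For a cycle $Z$ of dimension $p-1$ on $X$ we put $h_{\hg}(Z)=(\hg\mid\sZ)$. We shall use the following properties, all taken from \cite{BGS}.
\begin{itemize}
\item[\textit{H1.}] Let $\sZ$ be integral and horizontal, and let $s$ be a non-zero rational section of $\mathscr{L}$ on $\sZ$. Then
\begin{displaymath}
(\hg\cdot\HL\mid\sZ)=(\hg\mid\gdiv s)-\int_{Z(\C)}\log\|s\|\;\omega(\hg).
\end{displaymath}
In particular $(\hg\cdot a(\varphi)\mid\sZ)=\frac12\int_{Z(\C)}\varphi\,\omega(\hg)$.
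\item[\textit{H2.}] For a morphism $f$ of arithmetic varieties, $(f^*\hg\mid\sZ)=(\hg\mid f_*\sZ)$.
\item[\textit{H3.}] On arithmetic varieties which are smooth over $\OO_K$, the pairing is defined for all classes in $\aCH^p(\sX)_{\Q}$, and \textit{H2} still holds. If $\pi$ is a smooth morphism between two of them, then $(\hg\mid\pi^*\sZ)=(\pi_*\hg\mid\sZ)$.
\end{itemize}

\begin{lemma}\label{lemma_trivial}
Let $\sT$ be an arithmetic variety which is smooth over $\OO_K$, with geometrically connected fibers. An element of $\aPic(\sT)_{\R}$ with zero image in $\Pic(T)_{\R}$ is a real linear combination of classes $a(\varphi)$.
\end{lemma}
\begin{proof}
The closed fibers are integral, so the kernel of $\Pic(\sT)\to\Pic(T)$ is a quotient of the class group of $K$. It is therefore finite. The kernel of $\aPic(\sT)\to\Pic(\sT)$ consists of the classes $a(\varphi)$, and tensoring with $\R$ is exact.
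\end{proof}

\begin{lemma}\label{lemma_lift}
Let $\sX$ be smooth over $\OO_K$, and let $x\in\aCH^p(\sX)_{\Q}$ have zero image in $\CH^p(X)_{\Q}$. Then $h_x(Z)=O(\deg Z)$ for effective cycles $Z$ on $X$.
\end{lemma}
\begin{proof}
By the localization sequence, a multiple of $x$ is represented by a pair $(W,\eta)$, where $W=\sum_{\wp}W_{\wp}$ is a vertical cycle and $\eta$ is a smooth form of type $(p-1,p-1)$. The height of $Z$ with respect to this pair is
\begin{displaymath}
\sum_{\wp}(W_{\wp}\cdot\sZ_{\wp})\log\mathrm{N}\wp+\frac12\int_{Z(\C)}\eta,
\end{displaymath}
the intersections being taken in the smooth fibers $\sX_{\wp}$. The integral is $O(\deg Z)$, because on complex $(p-1)$-planes $\eta$ is dominated by a multiple of a power of a K\"ahler form. The cycle $\sZ_{\wp}$ is effective of degree $\deg Z$. On a projective variety the numerical class of an effective cycle has norm at most a constant times its degree \cite[Theorem 1.4]{FL}. Hence the finite sum is $O(\deg Z)$ too.
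\end{proof}

\subsection{Proof of Theorem \ref{thm_finiteness}}
Fix a hermitian line bundle $\HL$ with $\mathscr{L}$ very ample, and $\varepsilon>0$ such that $\omega(\hg)-2\varepsilon c_1(\HL)^p$ is positive definite. We extend heights to cycles over $\overline{K}$ by dividing by the degree over $K$ of a field of definition. We claim that for every $\delta$ there is a constant $C_{\delta}$ such that
\begin{equation}\label{eq_comparison}
h_{\hg}(Z)\geq\varepsilon h_{\HL}(Z)-C_{\delta}
\end{equation}
for all integral $Z\subset X_{\overline{K}}$ of dimension $p-1$ and degree at most $\delta$. Summing over geometric components and applying Theorem \ref{thm_BGS} then proves the theorem.

These subvarieties form a constructible subset $\Sigma$ of a finite union of components of the Hilbert scheme. Let $T$ be an integral closed subvariety of the Hilbert scheme in which $\Sigma\cap T$ is dense. By noetherian induction it suffices to prove (\ref{eq_comparison}) on a dense open subset of $T$. We may enlarge $K$ and replace $T$ by its normalization.

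The Deligne pairing on the universal family attaches to $\hg$ and to $\HL^p$ two $\R$-line bundles $D_{\gamma}$ and $D_L$ on $T$. The functions $t\mapsto h_{\hg}(Z_t)$ and $t\mapsto h_{\HL}(Z_t)$ are Weil heights for them, since the pairing extends to adelic line bundles and commutes with base change \cite[Theorem 4.1.3]{YZ}.

The degree of $D_{\gamma}-2\varepsilon D_L$ on a curve in $T$ is the integral of $\omega(\hg)-2\varepsilon c_1(\HL)^p$ over the effective cycle swept out in $X$. Hence this bundle is nef. The bundle $D_L$ is the pull-back of $\OO(1)$ by the map which sends $t$ to the Chow form of $Z_t$. This map is generically injective, so $D_L$ is big. It follows that $D_{\gamma}-\varepsilon D_L$ is big, and its height is bounded below on a dense open subset. \qed

\section{Hermitian forms with values in line bundles}\label{sec_CM}
Let $\sE$ be an elliptic curve over $\OO_K$, with an action of an order $R$ in an imaginary quadratic field. We fix an identification $R_{\R}=\C$.

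Let $\HN$ be the line bundle $\OO([0])$, twisted from the base so as to be trivial along the zero section, with the metric of translation invariant curvature for which this trivialization is an isometry. It satisfies the theorem of the cube isometrically \cite{MB}. For $\lambda\in R$ we have
\begin{equation}\label{eq_lambda}
\lambda^*\HN=|\lambda|^2\,\HN\quad\text{in }\aPic(\sE)_{\Q}.
\end{equation}
Indeed, on the generic fiber the two sides are symmetric and of the same degree, so their doubles are isomorphic. They also have the same curvature, and both are trivial along the zero section. Taking $\lambda=2$ and using \textit{H2} we get $16(\HN^2\mid\sE)=4(\HN^2\mid\sE)$, so that
\begin{equation}\label{eq_square}
(\HN^2\mid\sE)=0.
\end{equation}

\begin{notation}
For an arithmetic variety $\sT$, let $M(\sT)$ be the $R$-module of $\OO_K$-morphisms $\sT\to\sE$. Then $M(\sT)_{\R}$ is a complex vector space. By the theorem of the cube, the pairing
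\begin{displaymath}
b(u,v)=(u+v)^*\HN-u^*\HN-v^*\HN
\end{displaymath}
is biadditive. We extend it to an $\R$-bilinear form on $M(\sT)_{\R}$ with values in $\aPic(\sT)_{\R}$, and we put
\begin{displaymath}
\Lambda(u,v)=\tfrac12\bigl(b(u,v)+i\,b(u,iv)\bigr)\in\aPic(\sT)_{\C},\qquad\Lambda(u)=\Lambda(u,u).
\end{displaymath}
\end{notation}

For an embedding $\tau:K\hookrightarrow\C$, choose an invariant differential $dz$ on $E_{\tau}$ with $c_1(\HN)=i\,dz\wedge d\bar z$. The map $u\mapsto u^*dz$ extends to an $\R$-linear map $u\mapsto\omega_u$ from $M(\sT)_{\R}$ to the holomorphic $1$-forms of $T_{\tau}$. It is $\C$-linear or antilinear, according to the character by which $R$ acts on $dz$. We call $\tau$ linear or antilinear accordingly. Complex conjugation exchanges the two kinds.

\begin{lemma}\label{lemma_Lambda}
i. The form $\Lambda(u,v)$ is linear in $u$ and antilinear in $v$. Its complex conjugate is $\Lambda(v,u)$, and $\Lambda(u,v)+\Lambda(v,u)=b(u,v)$. For $u\in M(\sT)$ we have $\Lambda(u)=u^*\HN$.\\
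ii. For a morphism $f$ we have $f^*\Lambda(u,v)=\Lambda(u\circ f,v\circ f)$.\\
iii. The curvature of $\Lambda(u,v)$ is $i\,\omega_u\wedge\bar\omega_v$ at a linear embedding, and $i\,\omega_v\wedge\bar\omega_u$ at an antilinear one.\\
iv. If $\sT$ is an integral arithmetic surface, then $(\Lambda(u)^2\mid\sT)=0$ for all $u\in M(\sT)_{\R}$.
\end{lemma}
\begin{proof}
By (\ref{eq_lambda}) we have $b(u,u)=2u^*\HN$ for $u\in M(\sT)$, and $b(\lambda u,\lambda v)=|\lambda|^2b(u,v)$ for $\lambda\in R$. The last identity is polynomial in the real coordinates of $\lambda$, so it holds for all $\lambda\in\C$. Item \textit{i} is then the usual polarization of a hermitian form, and \textit{ii} is clear. In \textit{iii} both sides are sesquilinear and they agree for $u=v$.

For \textit{iv}, suppose first that $u\in M(\sT)$. Then $u_*\sT$ is a multiple of $\sE$, and we apply \textit{H2} and (\ref{eq_square}). On the real span of finitely many elements of $M(\sT)$, the function $(\Lambda(u)^2\mid\sT)$ is thus a polynomial which vanishes on a lattice. Hence it is zero.
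\end{proof}

\section{A negative height on the square of the Klein quartic}\label{sec_Klein}
\subsection{Geometric setting and statement of the theorem}
Let $C$ be the curve $x^3y+y^3z+z^3x=0$, of genus $3$. For a primitive seventh root of unity $\xi$ it has the automorphism
\begin{displaymath}
\sigma(x:y:z)=(\xi^4x:\xi^2y:\xi z),
\end{displaymath}
which fixes $o=(1:0:0)$ and has eigenvalues $\xi,\xi^2,\xi^4$ on holomorphic differentials. We need two classical facts, for which we refer to \cite{Elkies}:
\begin{itemize}
\item[\textit{K1.}] over $\overline{\Q}$ the Jacobian $J$ of $C$ is isogenous to $E^3$, where $E$ has complex multiplication by $R=\Z[(1+\sqrt{-7})/2]$;
\item[\textit{K2.}] the curve $C$ has potentially good reduction at every prime, including $7$.
\end{itemize}
We fix a number field $K$ over which $\sigma$, the isogeny and the action of $R$ are defined, and over which $C$ and $E$ have smooth projective models $\sC$ and $\sE$. The automorphism $\sigma$ extends to $\sC$ by uniqueness of the smooth model. Every morphism $C\to E$ extends to $\sC\to\sE$ by the N\'eron property.

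Let $M_0\subset M(\sC)$ be the module of morphisms which vanish at $o$, so that $M_0\simeq\Hom(J,E)$. By \textit{K1} the complex vector space $U=(M_0)_{\R}$ has dimension $3$, and for every embedding $\tau$ the map $u\mapsto\omega_u$ is a bijection from $U$ onto $H^0(C_{\tau},\Omega^1)$. Using a linear embedding, we find a primitive seventh root of unity $\zeta\in\C$ and a basis $(u_k)_{k\in I}$ of $U$, indexed by $I=\{1,2,4\}$, such that
\begin{equation}\label{eq_eigen}
u_k\circ\sigma=\zeta^ku_k.
\end{equation}
The hermitian form $\deg\Lambda(u,v)$ on $U$ is positive definite and invariant under $\sigma$. So the basis is orthogonal, and we scale it to be orthonormal. Write $\omega_k=\omega_{u_k}$. By Lemma \ref{lemma_Lambda} \textit{iii}, at every embedding the $\omega_k$ form an orthonormal basis of the holomorphic differentials, for the product $i\int\omega\wedge\bar\omega'$.

Let $\varphi$ be a smooth real function on $C(\C)$ with
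\begin{equation}\label{eq_phi}
\ddc\varphi=i\,\omega_2\wedge\bar\omega_2-i\,\omega_4\wedge\bar\omega_4,
\end{equation}
and consider its Dirichlet integral
\begin{displaymath}
\mathcal{D}=\int_{C(\C)}d\varphi\wedge d^c\varphi.
\end{displaymath}
The right hand side of (\ref{eq_phi}) is not zero, since the non-constant meromorphic function $\omega_2/\omega_4$ cannot have constant modulus. Therefore $\mathcal{D}>0$.

Put $\sS=\sC\times_{\OO_K}\sC$. For $u\in U$, denote by $u'$ and $u''$ its pull-backs by the first and second projections. Consider the polynomial classes
\begin{equation}\label{eq_Pi}
\Pi'=\prod_{k\in I}\Lambda(u_k'),\qquad\Pi''=\prod_{k\in I}\Lambda(u_k''),\qquad\Pi=\prod_{k\in I}\Lambda(u_k',u_k'').
\end{equation}

\begin{theorem}\label{thm_Klein}
We have $(\Pi'\mid\sS)=(\Pi''\mid\sS)=0$ and $(\Pi\mid\sS)=-\mathcal{D}/4$. Consequently
\begin{displaymath}
(\Pi'+\Pi''+\Pi+\overline{\Pi}\mid\sS)=-\frac{\mathcal{D}}{2}<0.
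\end{displaymath}
\end{theorem}

We reduce the theorem to two propositions.

\begin{proposition}\label{prop_diagonal}
$(\Pi\mid\sS)=-(\Lambda(u_2)\Lambda(u_4)\mid\sC)$.
\end{proposition}

\begin{proposition}\label{prop_energy}
$(\Lambda(u_2)\Lambda(u_4)\mid\sC)=\mathcal{D}/4$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_Klein}]
The classes $\Pi'$ and $\Pi''$ are pull-backs from $\sC$, and the direct image of the cycle $\sS$ by either projection is zero. So \textit{H2} gives the first assertion. The rest follows from the two propositions.
\end{proof}

\subsection{Proofs of Proposition \ref{prop_diagonal} and Proposition \ref{prop_energy}}
\begin{proof}[Proof of Proposition \ref{prop_diagonal}]
Put
\begin{displaymath}
\Xi=\Lambda(u_2',u_2'')\,\Lambda(u_4',u_4''),\qquad
P=\sum_{k\in I}\bigl(\Lambda(u_k',u_k'')+\Lambda(u_k'',u_k')\bigr).
\end{displaymath}
We evaluate $(\Xi\cdot P\mid\sS)$ in two ways.

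\textit{Step 1.} Intersection numbers on $\sS$ are invariant under the automorphism $\sigma\times1$. By (\ref{eq_eigen}) and Lemma \ref{lemma_Lambda}, this automorphism multiplies $\Lambda(u_k',u_k'')$ by $\zeta^k$, it multiplies $\Lambda(u_k'',u_k')$ by $\zeta^{-k}$, and it multiplies $\Xi$ by $\zeta^6$. Among the six integers $6\pm k$ with $k\in I$, only $6+1$ is divisible by $7$. Hence five of the six terms of $P$ contribute zero, and
\begin{equation}\label{eq_first}
(\Xi\cdot P\mid\sS)=(\Pi\mid\sS).
\end{equation}

\textit{Step 2.} Let $\Delta\subset\sS$ be the diagonal, and put $D=\Delta-\{o\}\times\sC-\sC\times\{o\}$. We claim that $\OO(D)+P$ has zero image in $\Pic(S)_{\R}$.

Let $G\subset\Pic(S)$ be the subgroup of classes which are trivial on $\{o\}\times C$ and on $C\times\{o\}$. It is isomorphic to $\mathrm{End}(J)$, so for any embedding $\tau$ the Chern class map $G_{\R}\to H^2(S_{\tau},\R)$ is injective. The class $\OO(D)$ lies in $G$. The image of $P=\sum_kb(u_k',u_k'')$ lies in $G_{\R}$, because it is a real combination of classes $b(v',w'')$ with $v,w\in M_0$. Since the $\omega_k$ are orthonormal, the K\"unneth formula shows that the class of $D$ is represented by
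\begin{displaymath}
-i\sum_{k\in I}\bigl(\omega_k'\wedge\bar\omega_k''+\omega_k''\wedge\bar\omega_k'\bigr).
\end{displaymath}
By Lemma \ref{lemma_Lambda} \textit{iii} this form is $-\omega(P)$. The claim follows.

\textit{Step 3.} The curvature of $\Xi$ vanishes identically. Indeed, by Lemma \ref{lemma_Lambda} \textit{iii} it contains one of the factors $\omega_2'\wedge\omega_4'$ and $\omega_2''\wedge\omega_4''$, and these are pull-backs of $(2,0)$-forms on a curve.

Choose any metric on $\OO(D)$. By Step 2 and Lemma \ref{lemma_trivial}, the class $\overline{\OO}(D)+P$ is a combination of classes $a(\psi)$. Since $\omega(\Xi)=0$, all the integrals in \textit{H1} vanish, and we obtain
\begin{displaymath}
-(\Xi\cdot P\mid\sS)=(\Xi\cdot\overline{\OO}(D)\mid\sS)=(\Xi\mid D).
\end{displaymath}
On $\{o\}\times\sC$ we have $u_k'=0$, and on $\sC\times\{o\}$ we have $u_k''=0$. So $\Xi$ restricts to zero on these two divisors. Its restriction to $\Delta$ is $\Lambda(u_2)\Lambda(u_4)$. Therefore
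\begin{displaymath}
-(\Xi\cdot P\mid\sS)=(\Lambda(u_2)\Lambda(u_4)\mid\sC),
\end{displaymath}
and we conclude by (\ref{eq_first}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_energy}]
Let $\Phi=\Lambda(u_2)-\Lambda(u_4)\in\aPic(\sC)_{\R}$. By Lemma \ref{lemma_Lambda} \textit{iv},
\begin{equation}\label{eq_Phi}
(\Phi^2\mid\sC)=-2\,(\Lambda(u_2)\Lambda(u_4)\mid\sC).
\end{equation}
The image of $\Phi$ in $\Pic(C)_{\R}$ has degree zero, and it is fixed by $\sigma$ because $|\zeta|=1$. The endomorphism $1+\sigma+\cdots+\sigma^6$ of $J$ vanishes, since it kills the holomorphic differentials. Hence this image is zero.

By Lemma \ref{lemma_trivial} we can write $\Phi=\sum_jr_j\,a(\psi_j)$ with $r_j\in\R$. The function $\psi=\sum_jr_j\psi_j$ satisfies $\ddc\psi=\omega(\Phi)=\ddc\varphi$, so $\psi-\varphi$ is locally constant. By \textit{H1} and Stokes' theorem,
\begin{displaymath}
(\Phi^2\mid\sC)=\frac12\int_{C(\C)}\psi\,\ddc\psi=-\frac{\mathcal{D}}{2}.
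\end{displaymath}
Together with (\ref{eq_Phi}) this proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}
\subsection{Surfaces in an abelian sixfold}
Choose three elements of $M_0$ which form a basis of $U$. They define a morphism $\iota:\sC\to\sE^3$ which induces an isogeny $J\to E^3$. Composition with $\iota$ identifies $\Hom(\sE^3,\sE)_{\R}$ with $U$. We may therefore regard the $u_k$ as elements of $M(\sE^3)_{\R}$, and the classes (\ref{eq_Pi}) as classes on $\sE^6=\sE^3\times\sE^3$.

For $N\geq1$, the image $C_N$ of $[N]\circ\iota$ generates $E^3$, so its normalization has genus at least $3$. By the Riemann--Hurwitz formula, $C\to C_N$ is birational. The surface
\begin{displaymath}
Z_N=C_N\times C_N\subset E^6
\end{displaymath}
is thus geometrically integral, and we have equalities of cycles
\begin{equation}\label{eq_ZN}
\sZ_1=(\iota\times\iota)_*\sS,\qquad\sZ_N=[N]_*\sZ_1.
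\end{equation}

Let $W\subset\aPic(\sE^6)_{\Q}$ be the span of the classes $v^*\HN$ with $v\in\Hom(\sE^6,\sE)$. It has finite dimension because $b$ is biadditive, and $[N]^*$ acts on it by $N^2$. Let $\overline{\theta}\in W$ be the sum of the pull-backs of $\HN$ by the six projections. Its curvature is a K\"ahler form.

\begin{proposition}\label{prop_gamma1}
There exists $\hg_1\in\Sym^3W$ with positive definite curvature and $h_{\hg_1}(Z_1)<0$.
\end{proposition}
\begin{proof}
The class $\hg_0=\Pi'+\Pi''+\Pi+\overline{\Pi}$ is real, so it lies in $\Sym^3W_{\R}$. Fix an embedding of $K$, and let $\Omega=\omega_1\wedge\omega_2\wedge\omega_4$, now a holomorphic $3$-form on $E^3$. For $1$-forms $\alpha_k$, $\beta_k$ we have
\begin{displaymath}
\bigwedge_{k\in I}(i\,\alpha_k\wedge\bar\beta_k)=i^9\,(\alpha_1\wedge\alpha_2\wedge\alpha_4)\wedge\overline{(\beta_1\wedge\beta_2\wedge\beta_4)}.
\end{displaymath}
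So at a linear embedding Lemma \ref{lemma_Lambda} \textit{iii} gives
\begin{equation}\label{eq_curvature}
\omega(\hg_0)=i^9\,(\Omega'+\Omega'')\wedge\overline{(\Omega'+\Omega'')}.
\end{equation}
At an antilinear embedding the contributions of $\Pi$ and $\overline{\Pi}$ are exchanged, and (\ref{eq_curvature}) holds again. Hence $\omega(\hg_0)$ is semi-definite everywhere. On the other hand $h_{\hg_0}(Z_1)=-\mathcal{D}/2$, by Theorem \ref{thm_Klein}, (\ref{eq_ZN}) and \textit{H2}.

For small $\varepsilon>0$, the class $\hg_0+\varepsilon\overline{\theta}^3$ therefore has positive definite curvature and gives $Z_1$ a negative height. Both conditions are open in $\Sym^3W_{\R}$, so they hold at a rational point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_NT}]
The classes with positive curvature form a non-empty open cone in $W_{\R}$. So the cubes of the rational points of this cone span $\Sym^3W$, and we can write $\hg_1=\sum_jc_j\HL_j^3$ with $c_j\in\Q$. The $L_j$ are symmetric and ample. Since $[2]^*\HL_j=4\HL_j$, the height $h_{\HL_j}$ is the canonical one. Hence
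\begin{displaymath}
\sum_jc_j\widehat{h}_{L_j}(Z_1)=h_{\hg_1}(Z_1)<0.
\end{displaymath}
Now let $Z$ be a surface over $\C(B)$, with closure $\sZ\subset E^6_{\tau}\times B$. Then $\widehat{h}_{L_j}(Z)=\int_{\sZ}c_1(L_j)^3$, so that $\sum_jc_j\widehat{h}_{L_j}(Z)=\int_{\sZ}\omega(\hg_1)\geq0$.
\end{proof}

\subsection{Passage to other dimensions}
Write $\gamma_1$ and $\theta$ for the images of $\hg_1$ and $\overline{\theta}$ in $\CH^*(E^6)_{\Q}$. Fix $\varepsilon_0>0$ such that
\begin{equation}\label{eq_eps0}
h_{\hg_1}(Z_1)+\varepsilon_0\,|h_{\overline{\theta}}(Z_1)|<0.
\end{equation}

\begin{lemma}\label{lemma_transfer}
Let $\sX$ be an arithmetic variety which is smooth over $\OO_K$, and $j:\sF\hookrightarrow\sX$ a closed subscheme. Let $\pi:\sF\to\sE^6$ be a smooth surjective morphism with geometrically connected fibers of dimension $r$, and put $Y_N=\pi^{-1}(Z_N)$. Let $\gamma\in\CH^{r+3}(X)_{\Q}$ satisfy
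\begin{displaymath}
\pi_*j^*\gamma=s\gamma_1+t\theta^3\qquad(s,t\in\Q).
\end{displaymath}
Then $Y_N$ is geometrically integral, $\deg Y_N=N^4\deg Y_1$, and every lift $\hg\in\aCH^{r+3}(\sX)_{\Q}$ of $\gamma$ satisfies
\begin{equation}\label{eq_transfer}
h_{\hg}(Y_N)=N^6\bigl(s\,h_{\hg_1}(Z_1)+t\,h_{\overline{\theta}}(Z_1)\bigr)+O(N^4).
\end{equation}
In particular, if $s=1$ and $|t|\leq\varepsilon_0$, then (\ref{main_ineq}) holds for some $c>0$ and all large $N$.
\end{lemma}
\begin{proof}
The first assertion is clear. The second holds because $[N]_*$ acts by $N^4$ on $H_4(E^6)$. By \textit{H3}, the number $h_{\hg}(Y_N)$ is the height of $Z_N$ with respect to $\pi_*j^*\hg$. By Lemma \ref{lemma_lift} we may replace this class by $s\hg_1+t\overline{\theta}^3$, at the cost of an error $O(\deg Z_N)=O(N^4)$. As $[N]^*$ acts by $N^6$ on $\Sym^3W$, formula (\ref{eq_transfer}) follows from (\ref{eq_ZN}) and \textit{H2}. The last assertion follows from (\ref{eq_eps0}).
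\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $r=p-3$, so that $0\leq r\leq n-6$. On $\sX=\sE^n$, let $\overline{\ell}_k$ be the pull-back of $\HN$ by the $k$th projection, and put $\overline{\Theta}=\overline{\ell}_1+\cdots+\overline{\ell}_n$. We pull $\hg_1$ back from the first six factors. For a rational number $\varepsilon>0$ we define
\begin{displaymath}
\hg=\hg_1\cdot\overline{\ell}_7\cdots\overline{\ell}_{6+r}+\varepsilon\,\overline{\Theta}^p.
\end{displaymath}
The first summand has semi-definite curvature and the second has positive definite curvature. This proves item 1.

Let $\sF=\sE^6\times\sE^r\times\{0\}$, with its projection $\pi$ onto $\sE^6$. On the generic fiber we have $\ell_k^2=0$ and $\pi_*(\ell_7\cdots\ell_{6+r})=1$, while a product of fewer than $r$ of these factors has zero direct image. Hence
\begin{equation}\label{eq_push}
\pi_*j^*\Theta^p=\frac{p!}{6}\,\theta^3,\qquad\pi_*j^*\gamma=\gamma_1+\varepsilon\,\frac{p!}{6}\,\theta^3.
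\end{equation}
Choose $\varepsilon\leq6\varepsilon_0/p!$. The subvarieties $Y_N=Z_N\times E^r\times\{0\}$ have dimension $p-1$, and Lemma \ref{lemma_transfer} gives items 2 and 3.
\end{proof}

\section{Examples}\label{sec_examples}
\subsection{Finite covers of arbitrary varieties}
\begin{proof}[Proof of Corollary \ref{cor_examples} i]
Choose finite morphisms from $V$ and from $E^n$ onto $\PP^n$. After composing one of them with a general automorphism of $\PP^n$, their fiber product is smooth by Kleiman's transversality theorem \cite{Kleiman}. Let $X$ be one of its connected components. It is a finite cover of $V$, and it comes with a finite flat morphism $f:X\to E^n$, say of degree $e$. We enlarge $K$ so that these data are defined over $K$. This multiplies the heights already computed by a positive constant. Let $\sX$ be the normalization of $\sE^n$ in $X$.

Let $\hg$, $\overline{\Theta}$ and $Y_N$ be as in the proof of the main theorem. The line bundle $f^*\Theta$ is ample, so it admits a metric with positive curvature. Call the resulting hermitian line bundle $\HL$. For every rational $\eta>0$ the class
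\begin{displaymath}
\hg_{\eta}=f^*\hg+\eta\,\HL^p
\end{displaymath}
has positive definite curvature.

The cycles $f^*Y_N$ are effective, their degree is proportional to $N^4$, and $f_*f^*Y_N=eY_N$. A change of smooth metric changes the height of an effective cycle by at most a constant times its degree \cite[Proposition 3.2.2]{BGS}. So \textit{H2} gives
\begin{displaymath}
h_{\hg_{\eta}}(f^*Y_N)=e\,h_{\hg}(Y_N)+e\,\eta\,h_{\overline{\Theta}}(Y_N)+O(N^4).
\end{displaymath}
By (\ref{eq_transfer}) and (\ref{eq_push}) we have $h_{\overline{\Theta}}(Y_N)=O(N^6)$, while $h_{\hg}(Y_N)/N^6$ has a negative limit. For small $\eta$, the quotient $h_{\hg_{\eta}}(f^*Y_N)/N^4$ therefore tends to $-\infty$.
\end{proof}

\subsection{A rational variety}
\begin{proof}[Proof of Corollary \ref{cor_examples} ii]
Embed $\sE^6$ in $\PP^m_{\OO_K}$, with $m\geq8$, by means of a multiple of $\theta$. Let $\sX$ be the blow-up of $\PP^m_{\OO_K}$ along $\sE^6$. It is smooth over $\OO_K$, and its exceptional divisor $j:\sF\hookrightarrow\sX$ is a projective bundle $\pi:\sF\to\sE^6$ of relative dimension $r=m-7$. Write $H$ for the hyperplane class and its pull-backs. Choose an integer $d>0$ such that $A=dH-F$ is ample on $X$.

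The class $\gamma_1$ is nef, because it is represented by a positive definite form. For the same reason $qH^3-\gamma_1$ is nef on $E^6$ for some integer $q>0$. We claim that
\begin{displaymath}
\beta=qd\,H^4-j_*\pi^*\gamma_1
\end{displaymath}
is nef on $X$. Let $V$ be a subvariety of dimension $4$. If $V\not\subset F$, then $F\cdot V$ is an effective cycle on $F$, and
\begin{displaymath}
j_*\pi^*\gamma_1\cdot V\leq q\,H^3\cdot F\cdot V=q\,H^3\cdot(dH-A)\cdot V\leq qd\,H^4\cdot V.
\end{displaymath}
If $V\subset F$, then
\begin{displaymath}
j_*\pi^*\gamma_1\cdot V=\pi^*\gamma_1\cdot(dH-A)\cdot V\leq d\,\pi^*\gamma_1\cdot H\cdot V\leq qd\,H^4\cdot V.
\end{displaymath}
This proves the claim.

For a rational number $\varepsilon>0$ put $\gamma=\beta A^{r-1}+\varepsilon A^{r+3}$. Then $\gamma\cdot V\geq\varepsilon\deg_AV$ for every subvariety $V$ of dimension $r+3$. By \cite[Theorem 1.4]{FL}, it follows that $\gamma$ lies in the interior of the nef cone.

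On $F$ we have $j^*\beta=qd\,H^4-(dH-A)\,\pi^*\gamma_1$. Since $\pi_*A^{r-1}=0$ and $\pi_*A^r=1$, we get $\pi_*j^*(\beta A^{r-1})=\gamma_1$. The class $\pi_*A^{r+3}$ is a polynomial in $H$ and in the Chern classes of the normal bundle of $E^6$. The total Chern class of this bundle is $(1+H)^{m+1}$, so $\pi_*A^{r+3}$ is a rational multiple of $\theta^3$. For small $\varepsilon$, Lemma \ref{lemma_transfer} therefore applies to every arithmetic lift of $\gamma$.
\end{proof}

\end{document}
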